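\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage[vmargin=3.2cm, hmargin=3.2cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\tr}{\mathrm{tr}}

\title[A short proof of stability for Coxeter groups]
{A short proof of homological stability for families of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hepworth's theorem that Coxeter groups satisfy
homological stability as a tail of type $A$ is grown on the diagram. The
stable range and the coefficients are those of the original. The idea is to
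filter the bar construction according to the generators that each simplex
involves. One estimate for this filtration is used twice: first to prove
the theorem for the symmetric groups, and then to reduce the general case
to that one. The only complex whose connectivity we need is the ordinary
Coxeter complex, and there is no spectral sequence argument.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Homological stability} for a sequence of groups
$G_1\hookrightarrow G_2\hookrightarrow\cdots$ is the statement that, in
any fixed degree, all but finitely many of the inclusions induce
isomorphisms on homology. Nakaoka~\cite{Nakaoka} proved it for the
symmetric groups, and Hepworth~\cite{Hepworth} extended his result to a
large class of sequences of Coxeter groups. The purpose of this paper is to
give a simpler proof of Hepworth's theorem.

Let $\Gamma_1$ be any finite Coxeter diagram, with a chosen vertex $s_1$.
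For $n\geqslant 2$, form $\Gamma_n$ from $\Gamma_{n-1}$ by adding a vertex
$s_n$ and one unlabelled edge, from $s_{n-1}$ to $s_n$. Thus $\Gamma_n$
looks as follows, where $\Gamma_0$ is what remains of $\Gamma_1$ when $s_1$
is removed.
\[
\begin{tikzpicture}[scale=0.9]
  \draw[thick] (0.4,0.4) -- (2,0) -- (0.4,-0.4);
  \draw[thick, fill=black!15] (0,0) ellipse (0.9 and 0.7);
  \node at (0,0) {$\Gamma_0$};
  \draw[thick] (2,0) -- (3.3,0);
  \draw[thick, dotted] (3.3,0) -- (5.2,0);
  \draw[thick] (5.2,0) -- (6.5,0);
  \fill (2,0) circle (0.09) node[below=2pt] {$s_1$};
  \fill (3.3,0) circle (0.09) node[below=2pt] {$s_2$};
  \fill (5.2,0) circle (0.09) node[below=2pt] {$s_{n-1}$};
  \fill (6.5,0) circle (0.09) node[below=2pt] {$s_n$};
\end{tikzpicture}
\]
Let $W_n$ be the Coxeter group of $\Gamma_n$. It has one generator of order
two for each vertex, and the product of two distinct generators has order
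$2$, $3$ or $m$ according as they are joined by no edge, an unlabelled
edge, or an edge labelled $m\in\{4,5,\ldots,\infty\}$.

\begin{main}[Hepworth~\cite{Hepworth}]
For every abelian group $A$ and every $n\geqslant 1$, the inclusion
$W_{n-1}\hookrightarrow W_n$ induces an isomorphism
\[
  H_i(BW_{n-1};A)\longrightarrow H_i(BW_n;A)
  \qquad\text{for }2i\leqslant n.
\]
\end{main}

The groups may be infinite. The theorem covers the finite families of
types $A_n$, $B_{n+1}$ and $D_{n+2}$, and the first of these is Nakaoka's
theorem. We do not assume that case, but prove it along the way.

\subsection*{Overview of the proof}
Every simplex of the bar construction $BW_n$ has a \emph{support}, the set
of Coxeter generators needed to write its entries. The proof has three
steps.

First, the simplices with a given support $K$ contribute no homology below
degree $|K|$. This is a restatement of the connectivity of the Coxeter
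complex.

Second, we cut each support at the first of $s_1,s_2,\ldots$ that it omits.
The part before the cut commutes with the part after it, and the latter
lies in a symmetric group. This gives a filtration of the chains on
$(BW_n,BW_{n-1})$ whose quotients come from products. We estimate one
factor by the first step and the other by stability for smaller symmetric
groups. The conclusion is that in low degrees all relative homology classes
come from the bottom of the filtration.

Third, we look at the bottom of the filtration. When $W_n=\Sigma_{n+1}$ it
comes from a conjugate of $\Sigma_n$, and Nakaoka's theorem follows by
induction, with the help of a transfer argument. In general it lies in the
subcomplex
\[
  V_n=B\Sigma_{n+1}\cup_{B\Sigma_n}(BW_0\times B\Sigma_n),
\]
which does not depend on how $s_1$ is attached to $\Gamma_0$. Stability for
the $V_n$ follows from Nakaoka's theorem and the K\"unneth formula.

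\subsection*{Relation to earlier work}
The proof in~\cite{Hepworth} constructs a simplicial complex with vertices
$W_n/W_{n-1}$. It determines links and stabilisers using a theorem on
intersections of conjugates of parabolic subgroups, identifies the
barycentric subdivision with an instance of the basic construction, passes
to ordered simplices by a theorem on weakly Cohen--Macaulay complexes, and
then runs Quillen's spectral sequence argument. None of these steps is
needed here. The general frameworks of Krannich~\cite{Krannich} and
Randal-Williams~\cite{RW} apply to the $W_n$, but take Hepworth's
connectivity theorem as input. The short proofs of Kerz~\cite{Kerz} for
type $A$, and of Bestvina~\cite{Bestvina} for types $A$, $B$ and $D$, use
the description of those groups by permutations.

The closest precedent for our method is section~4 of~\cite{RW}. There a
module over the classifying spaces of the braid groups is built from cells,
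and inherits stability from Arnold's theorem. Our filtration is an explicit
analogue, with symmetric groups in place of braid groups, in which the
bound on the cells comes directly from the Coxeter complex. That complex
was used by Akita~\cite{Akita} to extend a vanishing theorem from symmetric
groups to Coxeter groups. In type $A$ it is the splitting poset from which
Hepworth~\cite{Edge} deduces stability with field coefficients. Filtering
by an initial segment of the diagram is familiar from computations for
braid groups, such as~\cite{DPS}.

Two of our ingredients are known, and we prove them for completeness.
Lemma~\ref{injective} is due to Nakaoka, and the proof by transfers follows
Dold~\cite{Dold}. Proposition~\ref{boundary} is implicit in the resolution
of De~Concini and Salvetti~\cite{DS}, and our proof uses the standard
shelling of the Coxeter complex by length~\cite{Bjorner}.

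\subsection*{Outline of the paper}
Section~\ref{notation} fixes notation, and section~\ref{preliminaries}
contains the transfer argument. Sections~\ref{coxeter}
and~\ref{filtration} carry out the first two steps above. The third step
is taken in section~\ref{symmetric} for the symmetric groups, and in
section~\ref{completion} in general.

\section{Notation}
\label{notation}

Homology has integer coefficients until the last paragraph of the paper.
For a group $G$ we take $BG$ to be the simplicial set whose $q$-simplices
are the tuples $(g_1,\ldots,g_q)\in G^q$. The chain complex $C_\ast(X,X')$
of a pair of simplicial sets has as basis the simplices of $X$ that are not
in $X'$.

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its
length function. Write $W(J)$ for the subgroup generated by $J\subseteq S$,
and put
\[
  \In(w)=\{s\in S\mid \ell(ws)<\ell(w)\}.
\]
We need only two facts about Coxeter groups, both of which are in
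section~2.4 of~\cite{BB}.
\begin{enumerate}
\item[(C1)] $W(J)$ is the Coxeter group of the subdiagram on $J$, and
$W(J)\cap W(K)=W(J\cap K)$.
\item[(C2)] Each coset $wW(J)$ has a unique shortest element, and $w$ is
that element if and only if $\In(w)\cap J=\emptyset$.
\end{enumerate}

\begin{definition}
For $J\subseteq S$ let $B(J)=BW(J)$, a subcomplex of $BW$, and let
$\partial B(J)$ be the union of the $B(K)$ with $K\subsetneq J$. By (C1),
for each simplex of $BW$ there is a smallest $J$ such that the simplex lies
in $B(J)$. We call this $J$ its \emph{support}.
\end{definition}

Supports can only shrink on passing to faces, and the simplices with
support $J$ form the basis of $C_\ast(B(J),\partial B(J))$. If $K$ and $L$
are disjoint and no edge joins them, then $B(K\cup L)=B(K)\times B(L)$, and
the support of a simplex $(x,y)$ is the union of the supports of $x$
and~$y$.

We write $S_n=S_0\cup\{s_1,\ldots,s_n\}$ for the vertex set of $\Gamma_n$.
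The symmetric group $\Sigma_k$ is included in $\Sigma_{k+1}$ as the
stabiliser of $k+1$, and $\Sigma_0$ and $\Sigma_1$ are trivial. By (C1),
any $k-1$ consecutive terms of $s_1,\ldots,s_n$ generate a copy of
$\Sigma_k$, in which they are the adjacent transpositions.

\section{Algebraic preliminaries}
\label{preliminaries}

We recall two facts from~\cite{Brown}, sections~II.6 and~III.9. Inner
automorphisms act trivially on the homology of a group. And if $P$ and $Q$
are subgroups of a finite group $G$, then the \emph{double coset formula}
says that
\[
  H_\ast(BP)\longrightarrow H_\ast(BG)\xrightarrow{\ \tr\ }H_\ast(BQ)
\]
is the sum, over representatives $g$ of $Q\backslash G/P$, of the transfer
from $P$ to $P\cap g^{-1}Qg$ followed by the map induced by
$p\mapsto gpg^{-1}$.

\begin{lemma}\label{injective}
The map $\sigma\colon H_i(B\Sigma_n)\to H_i(B\Sigma_{n+1})$ is injective
for all $i,n\geqslant 0$.
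\end{lemma}

\begin{proof}
We may assume that $i>0$. For $0\leqslant k\leqslant m$ let $\tau_k$ denote
the composite
\[
  H_i(B\Sigma_m)\xrightarrow{\ \tr\ }
  H_i(B(\Sigma_k\times\Sigma_{m-k}))\longrightarrow H_i(B\Sigma_k)
\]
of the transfer and the projection. For $1\leqslant k\leqslant n$, the
group $\Sigma_n$ has two orbits on the $k$-element subsets of
$\{1,\ldots,n+1\}$, represented by $\{1,\ldots,k\}$ and
$\{1,\ldots,k-1,n+1\}$. The stabiliser of the first is
$\Sigma_k\times\Sigma_{n-k}$, which permutes it through $\Sigma_k$. The
stabiliser of the second is $\Sigma_{k-1}\times\Sigma_{n-k+1}$, which
permutes it through $\Sigma_{k-1}\subseteq\Sigma_k$. So the double coset
formula gives
\[
  \tau_k\sigma x=\tau_k x+\sigma\tau_{k-1}x
  \qquad\text{for }x\in H_i(B\Sigma_n).
\]
Suppose that $\sigma x=0$. Since $\tau_0x\in H_i(B\Sigma_0)=0$, induction
on $k$ shows that $\tau_kx=0$ for all $k\leqslant n$. But $\tau_nx=x$.
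\end{proof}

\section{The Coxeter complex}
\label{coxeter}

\begin{proposition}\label{boundary}
Let $(W,S)$ be a Coxeter system with $S$ finite. Then
$H_i(B(S),\partial B(S))=0$ for $i<|S|$.
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty. For a set $X$, let $EX$ be the
simplicial set with $q$-simplices $X^{q+1}$, which is contractible if $X$
is nonempty. Then $W$ acts freely on $EW$ with quotient $B(S)$. The
preimage $U$ of $\partial B(S)$ is the union of the subcomplexes $EX$,
where $X$ runs through the cosets $wW(S\setminus\{s\})$ for $w\in W$ and
$s\in S$. Since $EX\cap EX'=E(X\cap X')$, every nonempty intersection of
these subcomplexes is contractible. A cover with this property has a nerve
with the same homology as the union~\cite[section~VII.4]{Brown}. Here the
nerve $N$ is the Coxeter complex.

By (C1), a simplex of $N$ is specified by a subset $T\subseteq S$ and a
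coset of $W(S\setminus T)$. Represent the coset by its shortest element.
Then by (C2) the augmented chain complex of $N$ has a basis of pairs
\[
  (T,w)\qquad\text{with }w\in W\text{ and }\In(w)\subseteq T\subseteq S,
\]
where $(T,w)$ has degree $|T|-1$. The face of $(T,w)$ that omits $t\in T$
is $(T\setminus\{t\},w)$ if $t\notin\In(w)$, and otherwise it is
$(T\setminus\{t\},w')$ with $\ell(w')<\ell(w)$.

Filter this complex by $\ell(w)$. The filtration quotients split into
summands, one for each $w$. If $\In(w)=S$, the summand is concentrated in
degree $|S|-1$. Otherwise choose $t\in S\setminus\In(w)$. Omitting $t$ is a
bijection from the basis elements of the summand with $t\in T$ to those
with $t\notin T$, so the summand is the cone of an isomorphism and is
acyclic. Thus $\widetilde H_i(N)=0$ for $i<|S|-1$, and hence
$H_i(EW,U)=0$ for $i<|S|$.

Now $C_\ast(EW,U)$ is a nonnegatively graded complex of free
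$\Z W$-modules that is exact in degrees below $|S|$, so it has a $W$-linear
contracting homotopy in those degrees. This descends to the complex of
coinvariants, which is $C_\ast(B(S),\partial B(S))$.
\end{proof}

\section{The weight filtration of $BW_n$}
\label{filtration}

Fix $\Gamma_1$ and $n\geqslant 1$.

\begin{definition}
Given $J\subseteq S_n$, let $a\in\{0,\ldots,n\}$ be the largest integer
such that $s_1,\ldots,s_a\in J$. The \emph{head} of $J$ is the set
\[
  K=(J\cap S_0)\cup\{s_1,\ldots,s_a\},
\]
and its \emph{weight} is $a+2|J\cap S_0|$, or equivalently $2|K|-a$. The
head and weight of a simplex of $BW_n$ are those of its support.
\end{definition}

\begin{example}
If $n=6$ and $t\in S_0$, then $\{t,s_1,s_2,s_4,s_6\}$ has head
$K=\{t,s_1,s_2\}$ and weight $4$. The sets with this head are obtained by
adding to $K$ any subset of $\{s_4,s_5,s_6\}$.
\end{example}

\begin{proposition}\label{estimate}
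Assume that $H_i(B\Sigma_k,B\Sigma_{k-1})=0$ whenever
$1\leqslant k\leqslant n$ and $2i<k$. Let $r\geqslant 1$, and let
$Y\subseteq BW_n$ be a subcomplex containing every simplex of weight less
than $r$. Then
\[
  H_i(Y,Y\cap BW_{n-1})\longrightarrow H_i(BW_n,BW_{n-1})
\]
is surjective for $2i<n+r$.
\end{proposition}

\begin{proof}
The complex $C=C_\ast(BW_n,BW_{n-1})$ has as basis the simplices whose
support contains $s_n$. Let $F_m\subseteq C$ be the span of those of weight
at most $m$. On passing to a face, the head either stays the same or
becomes a proper subset, and in the latter case the weight drops. So the
$F_m$ form a finite filtration of $C$ by subcomplexes, and
\[
  F_m/F_{m-1}=\bigoplus_K C^K.
\]
Here $K$ runs through the heads of weight $m$, and $C^K$ has as basis the
simplices with head $K$ whose support contains $s_n$. We claim that
\begin{equation}\label{claim}
  H_i(C^K)=0\qquad\text{for }2i<n+m.
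\end{equation}

Let $a$ be as in the definition, so that $m=2|K|-a$. If $a=n$ then
$C^K=C_\ast(B(K),\partial B(K))$ and $n+m=2|K|$, so \eqref{claim} is
Proposition~\ref{boundary}.

If $a<n$, put $L=\{s_{a+2},\ldots,s_n\}$, which is empty when $a=n-1$. A
set $J$ has head $K$ if and only if $K\subseteq J\subseteq K\cup L$. No
edge joins $K$ to $L$, so $B(K\cup L)=B(K)\times B(L)$, and the basis of
$C^K$ consists of the simplices $(x,y)$ for which $x$ has support $K$ and
the support of $y$ contains $s_n$. In other words, $C^K$ is the chain
complex of the product of pairs
\[
  \bigl(B(K),\partial B(K)\bigr)\times
  \bigl(B(L),B(L\setminus\{s_n\})\bigr).
\]
The first pair has no homology below degree $|K|$, by
Proposition~\ref{boundary}. The second is
$(B\Sigma_{n-a},B\Sigma_{n-a-1})$, which by assumption has none below
degree $(n-a)/2$. By the K\"unneth theorem $H_i(C^K)=0$ for
$2i<2|K|+n-a=n+m$. This proves~\eqref{claim}.

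It follows that $H_i(C/F_{r-1})=0$ for $2i<n+r$, so that
$H_i(F_{r-1})\to H_i(C)$ is surjective in this range. Finally, the
inclusion $F_{r-1}\subseteq C$ factors through
$C_\ast(Y,Y\cap BW_{n-1})$.
\end{proof}

\section{The symmetric groups}
\label{symmetric}

The next theorem shows that the assumption in Proposition~\ref{estimate}
always holds.

\begin{theorem}[Nakaoka]\label{nakaoka}
For $n\geqslant 0$ and $2i\leqslant n$ we have
$H_i(B\Sigma_{n+1},B\Sigma_n)=0$, and
$H_i(B\Sigma_n)\to H_i(B\Sigma_{n+1})$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{injective} it is enough to prove the vanishing. We use
induction on $n$, the case $n=0$ being trivial. Let $n\geqslant 1$ and
$2i\leqslant n$, and take $S_0=\emptyset$, so that $W_n=\Sigma_{n+1}$ and
$W_{n-1}=\Sigma_n$. The simplices of weight $0$ form the subcomplex
$Y=B(\{s_2,\ldots,s_n\})$. Consider the maps
\[
  H_i(Y)\longrightarrow H_i(Y,Y\cap B\Sigma_n)
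  \longrightarrow H_i(B\Sigma_{n+1},B\Sigma_n).
\]
The pair $(Y,Y\cap B\Sigma_n)$ is isomorphic to
$(B\Sigma_n,B\Sigma_{n-1})$, so the first map is surjective by
Lemma~\ref{injective} and the long exact sequence. The second is surjective
by Proposition~\ref{estimate} with $r=1$, whose assumption is our induction
hypothesis.

On the other hand, $s_2,\ldots,s_n$ generate the stabiliser of $1$ in
$\Sigma_{n+1}$, which is conjugate to $\Sigma_n$. So $H_i(Y)$ and
$H_i(B\Sigma_n)$ have the same image in $H_i(B\Sigma_{n+1})$, and the
composite above is zero. Its target therefore vanishes.
\end{proof}

\section{Completion of the proof}
\label{completion}

We return to an arbitrary $\Gamma_1$. When $n=1$ the main theorem concerns
only $H_0$, so we assume that $n\geqslant 2$.

\begin{definition}
For $m\geqslant 1$ let $V_m\subseteq BW_m$ be the subcomplex
\[
  V_m=B(\{s_1,\ldots,s_m\})\cup B(S_m\setminus\{s_1\}).
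\]
\end{definition}

\begin{lemma}\label{model}
The map $H_i(V_{n-1})\to H_i(V_n)$ is an isomorphism for $2i\leqslant n$.
\end{lemma}

\begin{proof}
The two pieces of $V_n$ are $B\Sigma_{n+1}$ and $BW_0\times B\Sigma_n$, and
they meet in $\{\ast\}\times B\Sigma_n$, where this copy of $\Sigma_n$ is
generated by $s_2,\ldots,s_n$. Collapsing the factor $BW_0$ retracts $V_n$
onto $B\Sigma_{n+1}$. Hence, by excision,
\[
  H_i(V_n)\cong H_i(B\Sigma_{n+1})\oplus
  H_i\bigl((BW_0,\ast)\times B\Sigma_n\bigr).
\]
The same holds for $V_{n-1}$, and the inclusion $V_{n-1}\subseteq V_n$
respects the retractions and so the splittings.

On the first summand the map is an isomorphism for $2i\leqslant n$ by
Theorem~\ref{nakaoka}. Since $H_0(BW_0,\ast)=0$, the K\"unneth sequence for
the second summand involves $H_q(B\Sigma_n)$ only for $q\leqslant i-1$. For
such $q$ we have $2q\leqslant n-2$, so that
$H_q(B\Sigma_{n-1})\to H_q(B\Sigma_n)$ is an isomorphism, again by
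Theorem~\ref{nakaoka}. The naturality of the K\"unneth sequence and the
five lemma finish the proof.
\end{proof}

\begin{proof}[Proof of the main theorem]
The support of a simplex outside $V_n$ contains both $s_1$ and an element
of $S_0$, so its weight is at least $3$. Also $V_n\cap BW_{n-1}=V_{n-1}$.
Thus Proposition~\ref{estimate} with $r=3$ shows that
\begin{equation}\label{onto}
  H_j(V_n,V_{n-1})\longrightarrow H_j(BW_n,BW_{n-1})
  \quad\text{is surjective for }2j\leqslant n+2.
\end{equation}

Let $2i\leqslant n$. By Lemma~\ref{model}, the group $H_i(V_n,V_{n-1})$ and
the connecting map $H_{i+1}(V_n,V_{n-1})\to H_i(V_{n-1})$ are both zero.
Taking $j=i$ in~\eqref{onto} shows that $H_i(BW_n,BW_{n-1})=0$. Taking
$j=i+1$, and using the naturality of the connecting map, shows that
$H_{i+1}(BW_n,BW_{n-1})\to H_i(BW_{n-1})$ is zero. So
$H_i(BW_{n-1})\to H_i(BW_n)$ is an isomorphism by the long exact sequence.

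This is the theorem for $A=\Z$. It gives isomorphisms in both degrees $i$
and $i-1$, so the case of arbitrary $A$ follows from the universal
coefficient sequence and the five lemma.
\end{proof}

\end{document}
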